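\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Tunneling anomaly in a two-dimensional Fermi liquid\\ with arbitrary impurity scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the interaction correction to the tunneling density of states (DOS) of a two-dimensional Fermi liquid for an arbitrary impurity cross-section and an arbitrary Landau function, at any ratio of the energy to the transport relaxation rate. The quasi-ballistic logarithm consists of the known Friedel-oscillation term, which requires backscattering, and of a second term, which does not. For an interaction with one Landau parameter per channel we obtain both explicitly. Their sum matches the diffusive logarithm at all couplings only if the scattering is isotropic, and in a smooth potential the triplet contribution has opposite signs in the two regimes. For the Coulomb interaction we determine the quasi-ballistic DOS including the energy scale under the double logarithm.
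\end{abstract}

\maketitle

Tunneling spectra of disordered films show a singularity at zero bias \cite{exp}, which Altshuler, Aronov, and Lee attributed to the interaction between diffusing electrons \cite{AAL}. In a two-dimensional Fermi liquid with a finite-range interaction, the correction to the density of states (DOS) at $|\epsilon|\tau\ll1$ is \cite{Fin}
\begin{equation}\label{dif}
\frac{\delta\nu}{\nu}=\frac{\ln(1+F_0^\rho)+3\ln(1+F_0^\sigma)}{4\pi\epsilon_F\tau}\,\ln(|\epsilon|\tau).
\end{equation}
Here $\tau$ is the transport time, $F_0^\rho$ and $F_0^\sigma$ are the singlet and triplet Landau parameters, and $\hbar=1$. Rudin, Aleiner, and Glazman (RAG) \cite{RAG} discovered that the logarithm extends to $|\epsilon|\tau\gg1$. For point-like impurities, and to first order in the interaction $V$, they found
\begin{equation}\label{RAGeq}
\frac{\delta\nu}{\nu}=\frac{\nu[V(0)-2V(2k_F)]}{4\pi\epsilon_F\tau}\,\ln\frac{|\epsilon|}{\Delta},
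\end{equation}
with a high-energy cutoff $\Delta$, and traced the effect to backscattering off an impurity and off its Friedel oscillation. The exchange term has the same coefficient in both regimes. For the Coulomb interaction, treated in the random phase approximation (RPA), RAG obtained a $\ln^2\epsilon$ law. Their theory was later supplemented by a disorder-independent cusp $|\epsilon|/4\epsilon_F$ \cite{KR,MA} and carried over to three dimensions \cite{3D}.

The disorder in these works is white noise, and the interaction is taken in first order or in the RPA. The samples in which $|\epsilon|\tau\gg1$ is easily reached satisfy neither assumption: remote donors scatter through small angles and create almost no Friedel oscillation, while the Landau parameters are of order unity. Smooth disorder has been studied in connection with other effects, namely cyclotron oscillations of the DOS \cite{RAG2}, magnetoresistance \cite{GM}, and a feature at energies too high for the Boltzmann equation to apply \cite{SMR}. Fermi-liquid effects in the quasi-ballistic regime have been worked out for the conductivity with white-noise disorder \cite{ZNA}.

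In this Letter we remove both restrictions. We express the correction, for any cross-section, any Landau function, and any $\epsilon\tau$, through a single function, Eq.~(\ref{R}), and find its asymptotes. The Friedel oscillation turns out to be only one source of the quasi-ballistic logarithm. Another one appears beyond first order in the interaction and survives in the absence of backscattering.

We consider electrons with a circular Fermi line, velocity $v$, and DOS $\nu=m^*/\pi$, and set $\epsilon_F=k_Fv/2$. A weak Gaussian random potential scatters them through the angle $\theta$ at the rate $W(\theta)d\theta/2\pi$. Let $\langle\dots\rangle$ denote the angular average and $W_m=\langle W\cos m\theta\rangle$. The collision operator $\hat C=W_0-\hat W$ has eigenfunctions $e^{im\phi}$ and eigenvalues $\gamma_m=W_0-W_m$, with $\gamma_1=1/\tau$. In the singlet channel and in each of the three triplet channels we introduce
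\begin{equation}
F(\theta)=\sum_mF_me^{im\theta},\qquad A_m=\frac{F_m}{1+F_m},
\end{equation}
and $A(\theta)=\sum_mA_me^{im\theta}$. We assume $1+F_m>0$ and $\sum_m|m|(|W_m|+|A_m|)<\infty$.

The approximation scheme is that of Ref.~\cite{ZNA}. All particle-hole ladders are summed, and the leading order in $1/\epsilon_F\tau$ is kept at fixed $\epsilon\tau$ and $T\tau$. The Landau function is regarded as given, so the Cooper channel and its logarithmic effect on the amplitudes near $\theta=\pi$ \cite{CM} are not included. Terms regular in $\epsilon$ are omitted. The cutoff $\Delta$ is the smaller of $\epsilon_F$ and $v/\xi$, where $\xi$ is the range of the disorder or of the interaction, whichever is longer.

The new mechanism can be seen in a simple example. Let $F(\theta)$ be constant, and let the scattering be through small angles only. Denote by $P({\bf r})$ the Laplace transform in time, at frequency $\Omega$, of the probability density for a classical electron to be displaced by ${\bf r}$. As follows from Eqs.~(\ref{K}) and (\ref{V}) below, one channel contributes $\delta\nu/\nu=-\pi^{-1}{\rm Re}\int_{-i\epsilon}^\Delta K\,d\Omega$, where
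\begin{equation}\label{Kreal}
\nu K=-A\frac{\partial P(0)}{\partial\Omega}-\frac{A^2\Omega}{2}\frac{\partial}{\partial\Omega}\int P^2({\bf r})\,d{\bf r}+O(A^3).
\end{equation}
The first term requires the electron to return to its starting point. After one collision it can do so only by reversing its velocity, which is the RAG process. In the second term the loop consists of two legs joined by two interaction vertices. The impurities need not turn the electron around, and it is enough that they bend one leg.

The velocity correlator decays as $e^{-t/\tau}$, so $\overline{r^2}=v^2t^2(1-t/3\tau)$ at $t\ll\tau$. To first order in $1/\tau$ only the mean shortening of the path matters, and the distance $r$ is covered in the time $t(r)=r/v+r^2/6v^2\tau$. Hence
\begin{equation}
P=\frac{e^{-\Omega t(r)}}{2\pi r}\frac{dt}{dr}\simeq\frac{e^{-\Omega r/v}}{2\pi vr}\left(1+\frac{r}{3v\tau}-\frac{\Omega r^2}{6v^2\tau}\right).
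\end{equation}
Without disorder, both terms of Eq.~(\ref{Kreal}) are independent of $\Omega$ and give no singularity. The bending leaves the first term unchanged, but adds $1/(8\pi v^2\Omega\tau)$ to $\int P^2d{\bf r}$. Using $2\pi\nu v^2=4\epsilon_F$, we find
\begin{equation}\label{second}
\frac{\delta\nu}{\nu}=\frac{A^2}{32\pi\epsilon_F\tau}\ln\frac{|\epsilon|}{\Delta}.
\end{equation}
The logarithm is thus present without any backscattering, and it suppresses the DOS for either sign of $A$.

We now treat the general case. The correction to the local Green function ${\cal G}(i\epsilon_n)$ is given by the exchange diagram with the dynamically screened amplitude $\hat V$, summed over the four channels. The Hartree processes are contained in the Landau function \cite{ZNA}.

A molecular field $U(\phi)$ with momentum ${\bf Q}$ and Matsubara frequency $\Omega>\epsilon_n>0$ couples to the electron through the vertex $\Lambda(\phi)$, where $\phi$ is measured from ${\bf Q}$. The impurity ladder gives $\Lambda=U+\hat Wp\Lambda$ with $p=(\Omega+W_0+ivQ\cos\phi)^{-1}$. Therefore
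\begin{equation}
p\Lambda=\hat L^{-1}U,\qquad \hat L=\Omega+ivQ\cos\phi+\hat C.
\end{equation}
The three averaged Green functions of the diagram yield
\begin{equation}
\int d\xi_k\,G^2(i\epsilon_n,{\bf k})\,G(i\epsilon_n-i\Omega,{\bf k}-{\bf Q})=-2\pi ip^2.
\end{equation}
An integral of this type vanishes if all its poles lie on one side of the real axis. This removes the terms with $\Omega<\epsilon_n$, as well as the diagrams with an impurity line joining the two outer Green functions. We contract the two fields $U$ into $\hat V$, include the factor $-T\sum_\Omega$ of the self-energy, and divide by $\int G\,d\xi_k=-i\pi$. For each channel this gives $\delta{\cal G}/{\cal G}=-2T\sum_{\Omega>\epsilon_n}K$, with
\begin{equation}\label{K}
K(\Omega)=\int\frac{d{\bf Q}}{(2\pi)^2}\Tr\big[\hat L^{-1}\hat V\hat L^{-1}\big].
\end{equation}
The trace runs over angular harmonics. For an angle-independent $\hat V$ this is the exchange formula of Ref.~\cite{RAG2}.

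The same ladder gives the polarization operator $\nu(1-\Omega\hat L^{-1})$, so that
\begin{equation}\label{V}
\nu\hat V=\hat F\big[1+(1-\Omega\hat L^{-1})\hat F\big]^{-1}=\hat A(\hat L-\Omega\hat A)^{-1}\hat L.
\end{equation}
Consequently $\nu\Omega\hat L^{-1}\hat V\hat L^{-1}=(\hat L-\Omega\hat A)^{-1}-\hat L^{-1}$. Such differences of an interacting and a free propagator are familiar from the diffusive theory \cite{Fin} and from the kinetics of collective modes \cite{CA}. Substituting $vQ=\Omega q$, we obtain $K=R/4\epsilon_F$, where
\begin{align}\label{R}
R(\Omega)=\int_0^\infty\! q\,dq\,\Tr\Big[&(\hat M+iq\cos\phi)^{-1}\nonumber\\
&-(1+\hat C/\Omega+iq\cos\phi)^{-1}\Big],
\end{align}
and $\hat M$ is diagonal in the harmonics,
\begin{equation}
M_m=\frac{1}{1+F_m}+\frac{\gamma_m}{\Omega}.
\end{equation}
Writing $\Omega=\epsilon_n+(2k+1)\pi T$ and continuing $\epsilon_n\to-i\epsilon$, we arrive at
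\begin{equation}\label{main}
\frac{\delta\nu(\epsilon,T)}{\nu}=-\frac{T}{2\epsilon_F}\,{\rm Re}\sum_{k\ge0}{\cal R}\big((2k+1)\pi T-i\epsilon\big).
\end{equation}
Here ${\cal R}=R^\rho+3R^\sigma$, and the sum is cut off at $k\sim\Delta/2\pi T$. At zero temperature,
\begin{equation}\label{T0}
\frac{\partial}{\partial\epsilon}\frac{\delta\nu}{\nu}=\frac{{\rm Im}\,{\cal R}(-i\epsilon)}{4\pi\epsilon_F}.
\end{equation}
Equations (\ref{R})--(\ref{T0}) solve the problem throughout the crossover.

Both the continuation and the ballistic expansion rest on the fact that $R$ is analytic in $z=1/\Omega$ for ${\rm Re}\,z\ge0$, including the point $z=0$. At finite $q$ the integrand is analytic there, because both operators being inverted have a positive definite Hermitian part. To control large $q$, introduce $\hat g=(\mu+iq\cos\phi)^{-1}$, with the matrix elements
\begin{equation}\label{g}
g_{mn}=\frac{(-i\zeta)^{|m-n|}}{S},\quad S=\sqrt{\mu^2+q^2},\quad\zeta=\frac{q}{S+\mu}.
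\end{equation}
For ${\rm Re}\,\mu>0$ we have $|\zeta|<1$ and $\partial_\mu\zeta=-\zeta/S$, whence
\[
|g_{mn}|\le\frac1{|S|},\qquad|\partial_\mu g_{mn}|\le\frac{|m-n|}{|S|^2}+\frac{|\mu|}{|S|^3}.
\]
Put $\hat M=\mu-\hat B$ with $\mu=1+zW_0$ and $B_m=A_m+zW_m$. Then, at large $q$,
\[
\Tr\big[(\hat M+iq\cos\phi)^{-1}-\hat g\big]=-\partial_\mu\sum_{N\ge1}\frac{\Tr(\hat B\hat g)^N}{N},
\]
where the derivative is taken at fixed $\hat B$. The term $N=1$ equals $\mu S^{-3}\sum_mB_m$. The terms with $N\ge2$ are $O(q^{-N-1})$ and are bounded by a geometric series. The same holds at $\hat A=0$. The trace in Eq.~(\ref{R}) is therefore $O(q^{-3})$, locally uniformly in $z$, which proves the statement.

The dependence on $F_0$ can be isolated exactly. The operator $\hat M+iq\cos\phi$ is tridiagonal. Eliminating the harmonics $m\ne0$ extracts from its determinant the factor $M_0+\chi$, where
\begin{equation}\label{chi}
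\chi(q)=\cfrac{q^2/2}{M_1+\cfrac{q^2/4}{M_2+\cfrac{q^2/4}{M_3+\dots}}}\,.
\end{equation}
The trace of the inverse is the logarithmic derivative of the determinant with respect to a common shift of all $M_m$. Hence $M_0$ enters the integrand of Eq.~(\ref{R}) only through the term
\begin{equation}\label{pole}
\frac{u(q)}{M_0+\chi(q)},\qquad u=1+\sum_{m\ge1}\frac{\partial\chi}{\partial M_m}.
\end{equation}
At small $q$ we have $\chi\simeq q^2/2M_1$ and $u\simeq1$. At large $q$ we have $\chi\simeq q$ and $u=O(1/q)$.

Two checks follow at once. If $\Omega\tau\to0$, all $M_m$ with $m\ne0$ are large, and the integral is dominated by the term (\ref{pole}) at $q^2\sim M_1$. This gives $R\simeq\ln(1+F_0)/\Omega\tau$, that is, Eq.~(\ref{dif}). If instead the scattering is isotropic and only $F_0$ is present, then $\chi=(M_1^2+q^2)^{1/2}-M_1$ and $uq\,dq=M_1d\chi$, so that
\begin{equation}\label{iso}
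R=\left(1+\frac1{\Omega\tau}\right)\ln(1+F_0)
\end{equation}
at all $\Omega$. In this special model the equality of the diffusive and ballistic coefficients noticed by RAG holds at any coupling.

In the quasi-ballistic limit, analyticity gives $R=R(\infty)+b/\Omega+O(\Omega^{-2})$ with real coefficients. The constant does not contribute to Eq.~(\ref{T0}), in accord with the absence of a cusp in a clean system with a finite-range interaction \cite{CMGG}. The next term produces
\begin{equation}\label{bal}
\frac{\delta\nu}{\nu}=\frac{b^\rho+3b^\sigma}{4\pi\epsilon_F}\left[\ln\frac{2\pi T}{\Delta}+{\rm Re}\,\psi\!\left(\frac12-\frac{i\epsilon}{2\pi T}\right)\right],
\end{equation}
where $\psi$ is the digamma function. At $|\epsilon|\gg T$ the bracket equals $\ln(|\epsilon|/\Delta)$.

To find $b$, write the trace in Eq.~(\ref{R}) as $\partial_\mu\ln\det[1-\hat A(\mu+z\hat C+iq\cos\phi)^{-1}]$ at $\mu=1$, and expand it in $z$:
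\[
b=\int_0^\infty q\,dq\,\partial_\mu Y,\qquad Y=\Tr\big[\hat\Gamma\hat g\hat C\hat g\big].
\]
Here $\hat\Gamma=(1-\hat A\hat g)^{-1}\hat A$ is the dynamical amplitude of the clean liquid. The function $Y$ is homogeneous of degree $-1$ in $\mu$, $q$, and the overall scale of $\hat A$. The logarithmic derivative of $\hat\Gamma$ with respect to that scale is $\hat\Gamma+\hat\Gamma\hat g\hat\Gamma$. Euler's identity at $\mu=1$ thus reads
\[
\partial_\mu Y=-\frac1q\,\partial_q(q^2Y)-\Tr\big[\hat C\hat g\hat\Gamma\hat g\hat\Gamma\hat g\big].
\]
The first term on the right integrates to $-\lim_{q\to\infty}q^2Y$. In that limit $\hat\Gamma=\hat A+O(1/q)$, all elements of $\hat g\hat C\hat g$ are $O(q^{-2})$, and the diagonal ones obey
\[
S^2(\hat g\hat C\hat g)_{mm}=\frac{W_0\mu}{S}-\sum_lW_l(-\zeta^2)^{|l-m|}\to-(-1)^mW(\pi).
\]
We conclude that
\begin{equation}\label{b}
b=A(\pi)W(\pi)-\int_0^\infty q\,dq\,\Tr\big[\hat C\hat g\hat\Gamma\hat g\hat\Gamma\hat g\big]_{\mu=1}.
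\end{equation}

The first term of Eq.~(\ref{b}) is the Friedel contribution. At weak coupling $A^\rho(\pi)+3A^\sigma(\pi)=\nu[V(0)-2V(2k_F)]$, and we recover Eq.~(\ref{RAGeq}), with $1/\tau$ replaced by the backscattering rate $W(\pi)$. The second term starts at second order in the interaction and involves scattering through all angles.

Equation (\ref{b}) becomes explicit in the standard model \cite{ZNA} with a single parameter $F=F_0$ in a given channel. Put $A=F/(1+F)$ and $x=1/S$. Then $\zeta^2=(1-x)/(1+x)$, $q\,dq=-dx/x^3$, $g_{00}=x$, and the only element of $\hat\Gamma$ is $\Gamma_{00}=A/(1-Ax)$. We also need $(\hat g\hat C\hat g)_{00}=-x^2w(x)$, where
\begin{equation}\label{wdef}
w(x)=-\sum_l\gamma_l(-\zeta^2)^{|l|}.
\end{equation}
The sum is evaluated with the help of the Poisson kernel,
\[
\sum_l(-\zeta^2)^{|l|}\cos l\theta=\frac{2x}{1+x^2+(1-x^2)\cos\theta}.
\]
The result is
\begin{align}
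b&=AW(\pi)+A^2\int_0^1\frac{w(x)\,dx}{(1-Ax)^2},\label{b0}\\
w(x)&=x(1-x^2)\left\langle\frac{W(\theta)(1-\cos\theta)}{1+x^2+(1-x^2)\cos\theta}\right\rangle.\label{w}
\end{align}

Since $w>0$, the second term of Eq.~(\ref{b0}) suppresses the DOS for every cross-section and for either sign of $F$. For isotropic scattering $w=(1-x)/\tau$ and $b=\ln(1+F)/\tau$, in agreement with Eq.~(\ref{iso}). No other cross-section has this property on an interval of $F$. Indeed, the Taylor coefficients of $b$ in $A$ fix all the moments $\int_0^1x^kw\,dx$. The moments fix the bounded function $w$, and by Eq.~(\ref{wdef}) its expansion in $\zeta^2$ fixes all $\gamma_l$. Thus the diffusive and ballistic logarithms have the same coefficient at all couplings if and only if the scattering is isotropic.

For a smooth potential $W(\pi)\to0$ and $w=x(1-x^2)/2\tau$. In this limit the total scattering rate $W_0$ drops out of Eq.~(\ref{R}), and the ballistic expansion runs in powers of $1/\Omega\tau$ \cite{note1}. The integral in Eq.~(\ref{b0}) gives $b=\beta/\tau$, where
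\begin{equation}\label{beta}
\beta=\frac{3-A^2}{2A^2}\ln(1+F)-\frac{3}{2A}-\frac34\ \ge\ 0.
\end{equation}
Its asymptotes are
\begin{equation}\label{betalim}
\beta\simeq\begin{cases}
A^2/8, & |F|\ll1,\\
\ln F-9/4, & F\to\infty,\\
-\tfrac12\ln(1+F)-3/4, & F\to-1.
\end{cases}
\end{equation}
The first line reproduces Eq.~(\ref{second}), which was obtained independently in real space.

In the triplet channel $F_0^\sigma$ is normally negative. This channel then enhances the DOS in the diffusive regime, but suppresses it in the quasi-ballistic one. At $F_0^\sigma=-0.4$ the coefficient changes from $\ln(1+F_0^\sigma)\approx-0.51$ to $\beta\approx0.03$. Toward the Stoner instability the ratio of the ballistic coefficient to the diffusive one tends to $-1/2$. The positivity of $\beta$ is a property of the one-parameter model. Higher harmonics can contribute with the opposite sign \cite{note2}, and when they are large Eq.~(\ref{b}) should be used.

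The unscreened Coulomb interaction adds $\kappa/Q$ to $F_0^\rho$, where $\kappa=2\pi e^2\nu$. In Eq.~(\ref{R}) this means
\[
M_0=\left[1+F_0^\rho+\frac1{\lambda q}\right]^{-1},\qquad\lambda=\frac{\Omega}{v\kappa}.
\]
Its real part remains non-negative for ${\rm Re}\,\Omega\ge0$. We assume $|\Omega|,1/\tau\ll v\kappa$ and compare this problem with a finite-range one that has a small constant $M_0=a$. The two differ only in the term (\ref{pole}).

Choose $q_0$ such that $|\lambda M_1|\ll q_0\ll1$. At $q>q_0$ one may set $M_0=0$ in both problems, with an error that vanishes as $\lambda,a\to0$. The region $q<q_0$ contributes, respectively,
\begin{align*}
\int_0^{q_0}\frac{q\,dq}{\lambda q+q^2/2M_1}&\simeq M_1\ln\frac{q_0^2}{4\lambda^2M_1^2},\\
\int_0^{q_0}\frac{q\,dq}{a+q^2/2M_1}&\simeq M_1\ln\frac{q_0^2}{2aM_1}.
\end{align*}
These expressions coincide at $a=2\lambda^2M_1$. Therefore
\begin{equation}\label{Coul}
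R^\rho=M_1\ln\frac{v^2\kappa^2}{2M_1\Omega^2}+\tilde R,\qquad M_1=\alpha+\frac1{\Omega\tau},
\end{equation}
where $\alpha=1/(1+F_1^\rho)$ and
\begin{equation}
\tilde R=\lim_{F_0\to\infty}\big[R-M_1\ln(1+F_0)\big].
\end{equation}
The function $\tilde R$ is independent of $\kappa$ and of $F_0^\rho$. The limit is uniform near $z=0$, so $\tilde R=\tilde R(\infty)+\tilde b/\Omega+\dots$, where $\tilde b$ is the limit of $b-\tau^{-1}\ln(1+F_0)$.

Equation (\ref{Coul}) extends the main formula of RAG to any cross-section and any Landau function, and it fixes the constant under the logarithm. In their model $\alpha=1$ and, by Eq.~(\ref{iso}), $\tilde R=0$. Then
\[
{\rm Im}\,R^\rho(-i\epsilon)=\frac1{\epsilon\tau}\ln\frac{v^2\kappa^2}{2\epsilon\sqrt{\epsilon^2+\tau^{-2}}}+\frac\pi2+\arctan\epsilon\tau
\]
for $\epsilon>0$. The first term is the RAG integrand \cite{note3}, and the remainder yields the cusp of Ref.~\cite{MA}.

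In the general case we expand Eq.~(\ref{Coul}) at $|\epsilon|\tau\gg1$ and use Eq.~(\ref{T0}). Up to an additive constant,
\begin{align}
\frac{\delta\nu}{\nu}&=\frac{\alpha|\epsilon|}{4\epsilon_F}-\frac{1}{4\pi\epsilon_F\tau}\ln^2\frac{\Delta_C}{|\epsilon|},\label{Cbal}\\
\Delta_C^2&=\frac{v^2\kappa^2}{2\alpha}\exp\big[\tau(\tilde b+3b^\sigma)-1\big].\label{DC}
\end{align}
In a Galilean-invariant liquid $m^*/m=1+F_1^\rho$, and $\epsilon_F/\alpha=k_F^2/2m$. The cusp is thus set by the bare Fermi energy at any coupling. The coefficient of the double logarithm equals $e^2/4\pi^2\sigma$, where $\sigma$ is the Drude conductivity, as the picture of charge spreading \cite{LS,KR} leads one to expect. All further dependence on the shape of $W(\theta)$ and on the Landau function resides in $\Delta_C$.

If $F_m^\rho=0$ for $m\ne0$, the constant $\tilde b$ follows from Eq.~(\ref{b0}). We separate from $w$ the part $(1-x)/\tau$, which contributes $[\ln(1+F)-A]/\tau$. The rest is
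\[
-(1-x)^2\left\langle\frac{W(1-\cos\theta)\,[1+(1+x)\cos\theta]}{1+x^2+(1-x^2)\cos\theta}\right\rangle,
\]
and in its contribution one may put $A=1$. Integration over $x$ gives
\begin{align}\label{btilde}
\tilde b={}&W(\pi)-\frac1\tau\nonumber\\
&+\int_0^\pi\frac{d\theta}{\pi}\,W(\theta)\left[\cos\theta\,\ln\cos\frac\theta2-\frac\theta2\sin\theta\right].
\end{align}
Hence $\tau\tilde b=0$ for point-like impurities, and $\tau\tilde b=-9/4$ for a smooth potential, in agreement with Eq.~(\ref{betalim}).

The dependence on the cross-section is most visible in a gated structure. A gate at a distance $d$ multiplies $\kappa/Q$ by $1-e^{-2Qd}$. At $|\epsilon|,1/\tau\ll v/d$ the finite-range formulas then apply, with $F_0^\rho$ increased by $2\kappa d$. In the one-parameter model with $\kappa d\gg1$, the singlet coefficient of $\ln|\epsilon|$, in units of $1/4\pi\epsilon_F\tau$, is $\ln(2\kappa d)$ in the diffusive regime and $\ln(2\kappa d)+\tau\tilde b$ in the quasi-ballistic one. For remote donors the argument of the logarithm drops by $e^{9/4}\approx9.5$, so the shift is comparable to the logarithm itself at realistic $d$.

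A close gate permits a qualitative test. If $(1+F_0^\rho)(1+F_0^\sigma)^3<1$, where $F_0^\rho$ includes the gate term, Eq.~(\ref{dif}) describes a peak at zero bias. With point-like impurities the one-parameter model predicts that the DOS keeps falling at $|\epsilon|>1/\tau$. With smooth disorder Eq.~(\ref{beta}) makes it rise there. The DOS then passes through a minimum in the crossover region, and the peak sits inside a wider logarithmic dip.

To conclude, we have obtained the leading particle-hole correction to the tunneling DOS of a two-dimensional Fermi liquid with arbitrary impurity scattering, from the diffusive to the quasi-ballistic regime. The quasi-ballistic anomaly does not require Friedel oscillations. Its coefficient, Eq.~(\ref{b}), depends on the entire cross-section, and in a smooth potential it may differ from the diffusive coefficient even in sign. For the Coulomb interaction, Eqs.~(\ref{Cbal}) and (\ref{DC}) give the cusp, the double logarithm, and the single logarithm for any Landau function.

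\begin{thebibliography}{99}
\bibitem{note1} In the small-angle limit $\hat C=-\tau^{-1}\partial_\phi^2$ is unbounded, and we do not claim that the series in $1/\Omega\tau$ converges. For a finite number of $F_m$, however, each of its coefficients is finite. The $k$th-order correction to $g_{mn}$ is $(\Omega\tau)^{-k}\langle e^{-im\phi}g\,(\partial_\phi^2\,g)^ke^{in\phi}\rangle$, with each derivative acting on everything to its right. Shift the contour to $\phi=y+i\sin y$. No pole is crossed, since ${\rm Re}(i\cos\phi)\ge0$ during the shift. On the new contour $\cos\phi\ne0$, so $g=O(1/q)$. The $\mu$ derivative of the correction is therefore $O(q^{-k-2})$, and the integral over $q$ converges for all $k\ge1$.
\bibitem{note2} For example, take small-angle scattering and only $F_{\pm1}\ne0$. To second order, Eq.~(\ref{b}) gives $\tau b=-A_1^2\int_0^1dx\sum_{m,n=\pm1}\sum_ll^2(-\zeta^2)^{s}$, where $s=\max(l,m,n)-\min(l,m,n)$. The sum over $l$ equals $x(1+x^2)/2$ for $m=n$ and $x(1-x)^2/2$ for $m=-n$. Hence $\tau b=-5A_1^2/6$.
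\end{thebibliography}

\end{document}
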